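\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\def\e{\varepsilon}
\def\Z{\mathcal{Z}}
\def\ZZ{\mathbb{Z}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Recurrence, overlaps and Lyapunov exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under positive entropy alone, the Poincar\'e return time of a cylinder of length $n$ is at least $n-O(1)$ in probability. Without entropy, the lower bound $n-\phi(n)$, for nondecreasing $\phi$, holds infinitely often in every aperiodic process if and only if $\sum\phi(n)/n^2$ diverges. For interval maps we find the return time of a ball up to a bounded error, and we recover the Lyapunov exponent from return times even when the entropy is zero.
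\end{abstract}
\maketitle

\section{Introduction}

Let $(X,T,\mu)$ be an ergodic probability preserving system. The Poincar\'e return time of a set $A\subset X$ is
$$
\tau(A)=\min\{k>0:\ T^kA\cap A\neq\emptyset\}.
$$
Lower bounds on $\tau$ exclude the short returns which obstruct exponential and Poisson statistics \cite{hsv}. Let $\zeta$ be a finite or countable measurable partition and $\zeta_n^x$ the cylinder of length $n$ around $x$. Saussol, Troubetzkoy and Vaienti \cite{stv} proved that if the entropy $h=h_\mu(T,\zeta)$ is positive, then
\begin{equation}\label{old}
\liminf_{n\to\infty}\frac{\tau(\zeta_n^x)}{n}\ge 1\qquad\text{for $\mu$-a.e. }x;
\end{equation}
see also \cite{acs}. In this article we find the true size of the error in \eqref{old}, and what remains of \eqref{old} when the entropy assumption is dropped.

Both questions concern the length $b_n(x)$ of the longest proper prefix of the $n$-name of $x$ which is also a suffix of it. If $\tau(\zeta_n^x)=p<n$, then this name has period $p$. Hence
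\begin{equation}\label{border}
\tau(\zeta_n^x)\ge n-b_n(x),
\end{equation}
and equality holds when $X$ is a full shift, whatever the measure. For finite $\zeta$ the return time theorem of Ornstein and Weiss \cite{ow} gives $\limsup b_n/\log n=1/h$ almost surely; compare \cite{agr}. As far as we know, bounded errors have been obtained only under strong independence assumptions. Abadi and Lambert \cite{al} proved that $b_n$ converges in law for independent symbols. Abadi, Gallo and Rada-Mora \cite{agr} extended this to $\beta$-mixing processes, under conditions on the mixing coefficients, and showed that ergodicity is not sufficient for convergence.

Our first result (Theorem~\ref{thm:tight}) is that the hypotheses of \eqref{old} already imply
$$
\lim_{k\to\infty}\ \sup_n\ \mu\{x:\ \tau(\zeta_n^x)\le n-k\}=0.
$$
Moreover, for almost every $x$ the sequence $b_n(x)$ has an explicit asymptotic distribution with an exponential tail. Convergence in law holds for all partitions of positive entropy exactly when $T$ is mixing. The bound in probability extends to $\ZZ^d$-actions (Proposition~\ref{pro:zd}).

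In zero entropy \eqref{old} can fail, as it does for codings of rotations \cite{acs,cd}. In fact no subexponential decay of $\mu(\zeta_n^x)$ restores it (Proposition~\ref{pro:slow}). We prove that nevertheless every aperiodic process satisfies
$$
\tau(\zeta_n^x)\ge n-\frac{n}{\log n}\qquad\text{for infinitely many $n$, for $\mu$-a.e. }x,
$$
and we determine all the monotone error terms for which this is true (Theorem~\ref{thm:zero}). In particular the upper limit of $\tau(\zeta_n^x)/n$ is at least $1$ unless the process is periodic.

We then turn to balls. For piecewise monotonic maps with positive entropy and Lyapunov exponent $\lambda$, it is shown in \cite{stv} that $\tau(B_r(x))\ge(1-o(1))|\log r|/\lambda$, with equality for expanding Markov maps. These first order asymptotics were pursued in \cite{stv2,h05,v}, where the lower bounds again rest on positive entropy. Under the hypotheses of \cite{stv} we show that $\tau(B_r(x))$ equals the first time at which the derivative reaches $1/r$, up to an error bounded in probability (Theorem~\ref{thm:ball}). For $C^{1+\alpha}$ maps we show that the upper limit of $\tau(B_r(x))/|\log r|$ is $1/\lambda$ for every non-atomic ergodic measure with $\lambda>0$ (Theorem~\ref{thm:lyap}).

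We use the following notation throughout. The element of $\zeta$ containing $T^tx$ is $x_t$, and $x[a,b)$ is the word $x_a\cdots x_{b-1}$. We extend $(x_t)$ to a two-sided stationary process, and keep the letters $\mu$ and $T$ for its law and for the shift. A \emph{border} of a word is a nonempty proper prefix which is also a suffix; $b_n(x)=0$ if $x[0,n)$ has none. Thus $n-b_n(x)$ is the least period of $x[0,n)$. A countable partition has positive entropy if some coarser finite partition does.

\section{Bounded overlaps}

The limiting object in this section is the overlap of two independent names. Put
$$
\omega(x,y)=\sup\{j\ge0:\ y[-j,0)=x[0,j)\}.
$$
Let $\nu_x$ be the law of $\omega(x,\cdot)$ under $\mu$, and let $\nu=\int\nu_x\,d\mu(x)$. Clearly
\begin{equation}\label{tail}
\mu(\zeta_k^x)\le\nu_x([k,\infty])\le\sum_{j\ge k}\mu(\zeta_j^x).
\end{equation}
So if the entropy is positive, $\omega$ is almost surely finite by the Shannon--McMillan--Breiman theorem.

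\begin{theorem}\label{thm:tight}
Let $(X,T,\mu)$ be ergodic and let $\zeta$ be a finite or countable partition of positive entropy.
\begin{enumerate}
\item[(a)] We have $\lim_{k\to\infty}\sup_n\mu\{b_n\ge k\}=0$, and therefore
$$
\lim_{k\to\infty}\ \sup_n\ \mu\{x:\ \tau(\zeta_n^x)\le n-k\}=0.
$$
\item[(b)] For $\mu$-a.e.\ $x$ and every $j\ge0$, the set $\{n:b_n(x)=j\}$ has density $\nu_x(\{j\})$. In particular $\{n:\tau(\zeta_n^x)\le n-k\}$ has upper density at most $\sum_{j\ge k}\mu(\zeta_j^x)$.
\item[(c)] We have $\nu(\{0\})>0$. Thus on a set of positive measure $\tau(\zeta_n^x)\ge n$ holds for a set of $n$ of positive lower density.
\item[(d)] If $T$ is mixing, then $b_n$ converges in law to $\nu$. Conversely, if $b_n$ converges in law for every finite partition of positive entropy, then $T$ is mixing.
\end{enumerate}
\end{theorem}

\begin{remark}
The error term cannot be improved. On a full shift over a finite alphabet, \eqref{border}, \eqref{tail} and (b) show that $\{n:\tau(\zeta_n^x)\le n-k\}$ has density exactly $e^{-kh+o(k)}$.
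\end{remark}

We begin with two lemmas, in which $\zeta$ is finite and has entropy $h>0$. The first says that the beginning of a name is hard to guess from the rest of it. Conditioning of this kind was applied to repetition times by Kontoyiannis \cite{k}.

\begin{lemma}\label{lem:guess}
There is an a.e.\ finite function $\kappa$ with the following property. If $U(x)$ is a set of words of length $j$ which depends measurably on $x[j,\infty)$, then for every $K$
$$
\mu\{\kappa\le K,\ x[0,j)\in U(x)\}\le e^{K-jh/2}\int\#U\,d\mu .
$$
In particular, if $P(x)$ is a set of at most $N$ positive integers which depends measurably on $x[j,\infty)$, then
\begin{equation}\label{guess}
\mu\{\kappa\le K,\ x[0,j)=x[p,p+j)\text{ for some }p\in P(x)\}\le Ne^{K-jh/2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $g(x)=\mu(x_0\mid x[1,\infty))$, so that $\int\log g\,d\mu=-h$. By Birkhoff's theorem
$$
\kappa(x)=\sup_{j\ge0}\Big(\frac{jh}2+\sum_{t<j}\log g(T^tx)\Big)
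$$
is a.e.\ finite. For a word $u$ of length $j$, let $g_u$ be the conditional probability of $\{x[0,j)=u\}$ given $x[j,\infty)$. On $\{x[0,j)=u\}$ we have $g_u=\prod_{t<j}g\circ T^t\le e^{\kappa-jh/2}$. Hence the first probability is at most
$$
\sum_u\int \mathbf 1\{u\in U\}\,\mathbf 1\{g_u\le e^{K-jh/2}\}\,g_u\,d\mu\le e^{K-jh/2}\int\#U\,d\mu .
$$
Given $p\ge1$ and $x[j,\infty)$, the equations $x_t=x_{t+p}$ for $t=j-1,\dots,0$ determine the word $x[0,j)$. This gives \eqref{guess}.
\end{proof}

\begin{lemma}\label{lem:freq}
For $\mu$-a.e.\ $x$ there is $j_0$ such that for all $j\ge j_0$ and all $N\ge1$,
$$
\#\{1\le p\le N:\ x[p,p+j)=x[0,j)\}\le Ne^{-jh/4}.
$$
\end{lemma}

\begin{proof}
Fix $K$ and work on $\{\kappa\le K\}$. By \eqref{guess} and the Borel--Cantelli lemma, no $p<j$ is counted once $j$ is large. For a word $u$ of length $j$ put
$$
W_u=\Big\{y:\ \sup_{N\ge1}\frac1N\#\{0\le t<N:\ y[t,t+j)=u\}>e^{-jh/4}\Big\}.
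$$
The maximal ergodic inequality gives $\sum_u\mu(W_u)\le e^{jh/4}$. Apply Lemma~\ref{lem:guess} to $U(x)=\{u:T^jx\in W_u\}$. It shows that the event $\{\kappa\le K,\ T^jx\in W_{x[0,j)}\}$ has measure at most $e^{K-jh/4}$. So this event occurs for finitely many $j$ only, which bounds the number of $p\ge j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Passing to a coarser partition can only increase $b_n$ and $\omega$. Whenever we bound these from above we may therefore assume that $\zeta$ is finite.

(a) If $b_n=j\ge1$, then $x[0,j)=x[p,p+j)$ for the single value $p=n-j$. By \eqref{guess},
$$
\mu\{b_n\ge k\}\le\mu\{\kappa>K\}+\sum_{j\ge k}e^{K-jh/2}
$$
for all $n,k\ge 1$. Let $k\to\infty$ and then $K\to\infty$.

(b) Summing the estimate of Lemma~\ref{lem:freq} over $j\ge k$ gives, almost surely,
\begin{equation}\label{unif}
\lim_{k\to\infty}\ \sup_N\ \frac1N\#\{n\le N:\ b_n(x)\ge k\}=0 .
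\end{equation}
Now let $\zeta$ be the original partition and put
$$
\omega_k(x,y)=\max\{0\le j<k:\ y[-j,0)=x[0,j)\}.
$$
If $n\ge k$ and $b_n(x)<k$, then $b_n(x)=\omega_k(x,T^nx)$. As $x$ and $k$ vary there are only countably many functions $\omega_k(x,\cdot)$. So by Birkhoff's theorem, for a.e.\ $x$ and all $j,k$, the set $\{n:\omega_k(x,T^nx)=j\}$ has density $\mu\{y:\omega_k(x,y)=j\}$. This number tends to $\nu_x(\{j\})$ as $k\to\infty$, and \eqref{unif} gives the first assertion. The second follows from \eqref{border} and \eqref{tail}.

(c) Let $\zeta$ be finite. By the Shannon--McMillan--Breiman theorem for $T^{-1}$, for a.e.\ $y$ the word $y[-j,0)$ has measure at most $e^{-jh/2}$ when $j$ is large. Let $\eta_k\to0$ be the measure of the set of $y$ for which this fails for some $j\ge k$. Then for \emph{every} sequence $x$,
\begin{equation}\label{every}
\mu\{y:\ \omega(x,y)\ge k\}\le\eta_k+\sum_{j\ge k}e^{-jh/2}.
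\end{equation}
Order the alphabet, and let $z$ be the lexicographically least one-sided sequence in the support of the process. We claim that $c=\mu\{y:\omega(z,y)=0\}$ is positive.

If not, then for a.e.\ $y$ we have $\omega(z,y)=j$ and $\omega(z,Ty)=i+1$ with $0\le i\le j<\infty$. Here $y_0=z_i$ and $z[j-i,j)=y[-i,0)=z[0,i)$. Comparing $z$ with $z[j-i,\infty)$ gives $z_i\le z_j$. Comparing $z$ with $y[-j,\infty)$ gives $z_j\le y_0$. So $y_0=z_j$, that is, $\omega(z,Ty)=\omega(z,y)+1$ almost surely. This contradicts stationarity and proves the claim.

Choose $k$ so that the right side of \eqref{every} is below $c/2$. Then $\nu_x(\{0\})\ge c/2$ on the set $\{x[0,k)=z[0,k)\}$, which has positive measure.

(d) If $T$ is mixing, the words $x[0,k)$ and $x[n-k,n)$ are asymptotically independent. So $\omega_k(x,T^nx)$ converges in law to $\omega_k(x,y)$, with $x$ and $y$ independent. Together with (a) this proves convergence to $\nu$.

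For the converse, let $A\subset X$ have measure less than $1$, and let $\xi$ be a finite partition of positive entropy. Write $\xi_m=\bigvee_{t<m}T^{-t}\xi$ and
$$
\zeta^{(m)}=\{A\}\cup\{C\setminus A:\ C\in\xi_m\}.
$$
The first $m$ letters of the $\zeta^{(m)}$-name of $x$ determine the element of $\xi$ containing $T^{m-1}x$, unless they all equal $A$. Hence
$$
h_\mu(T,\xi)\le h_\mu(T,\zeta^{(m)})+\mu\Big(\bigcap_{t<m}T^{-t}A\Big)\log\#\xi .
$$
The last term tends to $0$ by ergodicity, so some $\zeta^{(m_0)}$ has positive entropy. The partitions $\zeta^{(m)}$ become finer as $m$ grows. Given $\delta>0$, part (a) therefore provides $k$ such that their border lengths satisfy $\mu\{b_n^{(m)}\ge k\}<\delta$ for all $n$ and all $m\ge m_0$.

For $n\ge2$ the set $E_n=A\cap T^{-(n-1)}A$ is contained in $\{b_n^{(m)}\ge1\}$. If $x\notin E_n$ and $1\le b_n^{(m)}(x)=j<k$, then the border contains a letter other than $A$. So for some $i<j$ the points $T^ix$ and $T^{i+n-j}x$ lie in the same element of $\xi_m$. By \eqref{guess} for $\xi$, the probability of this tends to $0$ as $m\to\infty$, uniformly in $i,j$ and $n>j$. There are fewer than $k^2$ pairs $(i,j)$. Thus for some $m$,
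$$
\big|\mu\{b_n^{(m)}\ge1\}-\mu(E_n)\big|\le2\delta\qquad\text{for all }n\ge2 .
$$
By hypothesis $\mu\{b_n^{(m)}\ge1\}$ converges. Since $\delta$ is arbitrary, $\mu(A\cap T^{-n}A)$ converges, and by ergodicity its limit is $\mu(A)^2$. As this holds for all $A$, the map $T$ is mixing by R\'enyi's criterion \cite{r}.
\end{proof}

Part (a) has a version for random fields. For an action of $\ZZ^d$ let $\tau(A)$ be the least value of $|v|_\infty$ over $v\ne0$ with $T^vA\cap A\neq\emptyset$, and let $\zeta_n^x$ be the cylinder of $x$ over the cube $Q=[0,n)^d\cap\ZZ^d$.

\begin{proposition}\label{pro:zd}
For an ergodic $\ZZ^d$-action and a partition $\zeta$ of positive entropy, $\lim_{k\to\infty}\sup_n\mu\{x:\tau(\zeta_n^x)\le n-k\}=0$.
\end{proposition}

\begin{proof}
We may assume $\zeta$ finite. Order $\ZZ^d$ lexicographically, and let $I=-\log\mu(x_0\mid x_w,\ w<0)$. Then $\int I\,d\mu=h$ \cite{c}. If $\tau(\zeta_n^x)\le n-k$, there is $v>0$ with $|v|_\infty\le n-k$ such that $x_w=x_{w-v}$ on $Q_v=Q\cap(Q+v)$. The box $Q_v$ shares a corner with $Q$, and its sides $n-|v_i|$ are at least $k$.

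Apply the multiparameter ergodic theorem of Dunford and Zygmund \cite[\S6.1]{kr}, at each of the $2^d$ corners, to a bounded truncation of $I$ with integral above $h/2$. Outside a set whose measure tends to $0$ as $k\to\infty$, uniformly in $n$, all such boxes satisfy $\sum_{w\in Q_v}I(T^wx)\ge h\,\#Q_v/2$. On the other hand,
$$
\int\prod_{w\in Q_v}\mathbf 1\{x_w=x_{w-v}\}\,e^{I(T^wx)}\,d\mu\le1 .
$$
Indeed, given the symbols before $w$, the factor at $w$ has conditional expectation at most $1$ and the earlier factors are determined. So the remaining probability is at most $2^d\sum_{a_1,\dots,a_d\ge k}e^{-ha_1\cdots a_d/2}$, which tends to $0$.
\end{proof}

\section{Long returns without entropy}

We call $\zeta$ \emph{aperiodic} if for a.e.\ $x$ the sequence $x[0,\infty)$ is not periodic. Otherwise, by ergodicity, almost every name is periodic and $\tau(\zeta_n^x)$ is bounded. So this is the weakest hypothesis under which a growing lower bound is possible. The combinatorial fact which replaces entropy is Lemma~\ref{lem:word} in the appendix.

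\begin{theorem}\label{thm:zero}
Let $\phi:\mathbb N\to[0,\infty)$ be nondecreasing.
\begin{enumerate}
\item[(a)] If $\sum\phi(n)/n^2=\infty$, then for every ergodic system, every aperiodic finite or countable partition $\zeta$ and $\mu$-a.e.\ $x$,
$$
\tau(\zeta_n^x)\ge n-\phi(n)\qquad\text{for infinitely many }n .
$$
In particular $\limsup_n\tau(\zeta_n^x)/n\ge1$.
\item[(b)] If $\sum\phi(n)/n^2<\infty$, then for the golden Sturmian measure on the full shift on two symbols, almost surely $\tau(\zeta_n^x)<n-\phi(n)$ for all large $n$.
\end{enumerate}
\end{theorem}

\begin{remark}
A slightly superlinear growth of $1/\mu(\zeta_j^x)$ already gives a bounded error infinitely often: for a.e.\ $x$ with $\sum_j\mu(\zeta_j^x)<\infty$ we have $\liminf b_n(x)<\infty$. Indeed, by \eqref{tail} there is a $y$ in the support of the process with $\omega(x,y)<\infty$. Let $n\ge\ell$ be the time at which the first occurrence of $y[-\ell,0)$ in $x[0,\infty)$ ends. A border of $x[0,n)$ of length at least $\ell$ would give an earlier occurrence. So $b_n(x)<\ell$, and hence $b_n(x)\le\omega(x,y)$.
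\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
(a) We may assume that $\phi$ takes integer values. Fix $L_0$. Let $B$ be the set of $x$ such that $x[i,i+L)$ has no border for some $L\ge L_0$ and some $0\le i\le\phi(L)$. For such $x$ and $n=i+L$, the least period of $x[0,n)$ is at least $L$. So $b_n(x)\le i\le\phi(n)$, with $n\ge L_0$. It is therefore enough to prove that $\mu(B)=1$.

For $s\ge1$ put
$$
E_s=\{x\notin B:\ Tx,\dots,T^sx\in B\}.
$$
The sets $T^sE_s$ are disjoint, so $\sum_s\mu(E_s)\le1$.

Let $x\notin B$ have a non-periodic name, and let $L\ge L_0$. By Lemma~\ref{lem:word}, a word of length at least $L$ with no border starts at some position $i\in[0,4L)$. Then $T^tx\in B$ for $i-\phi(L)\le t\le i$. Let $t\ge0$ be the last time before $i$ with $T^tx\notin B$. We get $T^tx\in E_s$ for all $1\le s\le\phi(L)$. Consequently $1-\mu(B)\le4L\,\mu(E_s)$ for these $s$, and
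$$
1\ge\sum_s\mu(E_s)\ge(1-\mu(B))\sum_{L>L_0}\frac{\phi(L)-\phi(L-1)}{4L}.
$$
Summation by parts shows that the last series diverges. Hence $\mu(B)=1$.

(b) Let $\gamma=(\sqrt5-1)/2$, and let $\|\cdot\|$ denote the distance to the nearest integer. Recall that $\|q\gamma\|\ge1/(3q)$ for $q\ge1$. The process is $x_t=s_{t+1}-s_t$, where $s_t=\lfloor\theta+t\gamma\rfloor$ and $\theta$ is uniform in $[0,1)$. We claim that for $n\ge3$
\begin{equation}\label{sturm}
\|\theta+t\gamma\|\le\frac7{n-b_n}\qquad\text{for some }0\le t\le b_n .
\end{equation}

We use the classical description of a Sturmian word as a piece of a rational digital line. Choose $\beta$ to minimize the oscillation of $d_t=s_t-\beta t$ on $\{0,\dots,n\}$. The minimum is less than $1$, as one sees from $\beta=\gamma$. It is positive, because $x[0,n)$ is not constant. By Chebyshev's alternation theorem there are $t_1<t_2<t_3$ such that $d$ takes one extreme value at $t_1$ and $t_3$, and the other at $t_2$. So $\beta=p/q$ in lowest terms, with $q$ dividing $t_3-t_1$.

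The integers $d_{t+q}-d_t$ must vanish. Therefore $q\ge n-b_n$ and $t_1\le n-q\le b_n$, and we may assume that $t_1<t_2<t_3=t_1+q$. Also $d$ takes $q$ distinct values in $q^{-1}\ZZ$, so its oscillation is $1-1/q$.

The affine function $\ell(t)=\theta+(\gamma-\beta)t$ has the property that $\ell(t)-d_t$ is the fractional part of $\theta+t\gamma$. Put $f=\ell-d_{t_1}$ if $d_{t_1}$ is the maximum of $d$, and $f=d_{t_1}+1-\ell$ if it is the minimum. In both cases $f$ is affine and nonnegative on $[t_1,t_3]$, and
$$
f(t_2)\le\frac1q,\qquad\|\theta+t_2\gamma\|\le\frac1q,\qquad\|\theta+t_i\gamma\|\le f(t_i)\quad(i=1,3).
$$
If $f$ is nondecreasing, then $f(t_1)\le1/q$. Otherwise $f(t_3)\le1/q$, so $\|(t_3-t_2)\gamma\|\le2/q$ and $t_3-t_2\ge q/6$. The slope of $f$ is then at most $6/q^2$ in absolute value, and $f(t_1)\le7/q$. This proves \eqref{sturm}.

The hypothesis implies that $\phi(n)=o(n)$ and $\sum_k2^{-k}\phi(2^k)<\infty$. Let $k$ be large. If $b_n\le\phi(n)$ for some $n\in(2^{k-1},2^k]$, then by \eqref{sturm} we have $\|\theta+t\gamma\|\le28\cdot2^{-k}$ for some $0\le t\le\phi(2^k)$. This has probability at most $56\cdot2^{-k}(\phi(2^k)+1)$. The Borel--Cantelli lemma and the equality in \eqref{border} finish the proof.
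\end{proof}

The next example shows that no growth condition weaker than positive entropy turns the upper limit in Theorem~\ref{thm:zero} into a lower limit.

\begin{proposition}\label{pro:slow}
Let $a_n=o(n)$. There is an aperiodic ergodic measure on the full shift on two symbols such that $\mu(\zeta_n^x)\le e^{-a_n}$ for all $x$ and all large $n$, while $\liminf\tau(\zeta_n^x)/n=0$ almost surely.
\end{proposition}

\begin{proof}
We may assume that $a_n\to\infty$, so that the bound on cylinders implies aperiodicity. Let $E=\bigcup_i[k_i,k_i+i)$, where the integers $k_i$ increase rapidly. Pick a $2$-adic integer $z$ with Haar distribution. Call $s,t\in\ZZ$ equivalent if the binary digits of $z+s$ and $z+t$ agree outside $E$. Give each class an independent fair bit, and let $x_t$ be the bit of the class of $t$.

This process is stationary. Every class has density zero, so given $z$ the variance of the Birkhoff averages of a cylinder function tends to $0$. Since $z\mapsto z+1$ is ergodic, the process is ergodic too.

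A window of length $n$ contains a full dyadic block of length at least $n/4$. It therefore meets at least $n2^{-2-\#(E\cap[0,\log_2n))}$ classes, where only integers of $E$ are counted. If the $k_i$ grow fast enough, this exceeds $a_n/\log2$ for large $n$, which gives the bound on cylinders. Finally, for infinitely many $i$ the digit of $z$ in position $k_i+i-1$ is $0$. For these $i$ the word $x[0,2^{k_i+i-1})$ has period $2^{k_i}$.
\end{proof}

\section{Return times of balls for interval maps}

\subsection{Preliminaries}

Let $T:[0,1]\to[0,1]$. We say that $T$ is \emph{piecewise monotonic with a derivative of bounded $p$-variation} if the following hold. There is a finite family $\Z$ of disjoint open intervals, covering $[0,1]$ up to finitely many points, on each of which $T$ is monotone and is an indefinite integral of a function $T'$. Moreover the sums $\sum|T'(y_{i+1})-T'(y_i)|^p$ over finite increasing sequences $(y_i)$ are bounded. This is the class considered in \cite{stv}.

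For an ergodic measure $\mu$ we write
$$
S_n(x)=\sum_{t<n}\log|T'(T^tx)|,\qquad\lambda=\int\log|T'|\,d\mu .
$$
The function $\log|T'|$ is bounded above by a constant $C_0>0$. If $h_\mu(T)>0$ then $\lambda>0$ \cite{h91}, and so $\log|T'|$ is integrable. We work in the natural extension and write $T^{-n}x$ for the chosen preimages of $x$. For $0<r<1$ we put
$$
n_r(x)=\min\{n\ge1:\ S_n(x)\ge|\log r|\}.
$$
The following fact is well known.

\begin{lemma}\label{lem:gen}
Let $\mu$ be ergodic and non-atomic. Let $\zeta$ be a finite or countable partition, modulo $\mu$, into intervals on which $T$ is continuous and monotone. Then $\zeta$ is aperiodic and is a one-sided generator.
\end{lemma}

\begin{proof}
The points with a given infinite name form an interval $J$. If $\mu(J)>0$, then by recurrence $T^qJ\subset J$ for some $q$. The map $T^{2q}$ is nondecreasing on $J$, so its recurrent points in $J$ are fixed, and $\mu$ is carried by a periodic orbit. Thus every $J$ is a null set. Only countably many of them are nondegenerate or have a periodic name.
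\end{proof}

\subsection{Comparing balls with cylinders}

In this subsection $T$ is piecewise monotonic with a derivative of bounded $p$-variation, and $\mu$ is ergodic with entropy $h>0$. We need a comparison of the type given in \cite{hr}, but with bounded instead of subexponential factors. Part (i) below is the mechanism behind Hofbauer's Markov extension \cite{h79}. Let $C_n(x)=\Z_n^{T^{-n}x}$, which is an open interval.

\begin{lemma}\label{lem:geom}
There are a.e.\ finite functions $N,D\ge1$ on the natural extension such that
\begin{enumerate}
\item[(i)] $TC_{n+1}(x)=C_n(x)$ for all $n\ge N(x)$;
\item[(ii)] for a.e.\ $x$ and all $n\ge1$,
$$
\frac{e^{-S_n(x)}}{D(T^nx)}\le d(x,\partial\Z_n^x)\le|\Z_n^x|\le D(T^nx)\,e^{-S_n(x)} .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
Call a cylinder of length $n$ bad if it contains an endpoint of one of the intervals $TZ$, $Z\in\Z$, or if the oscillation of $T'$ on it exceeds $e^{-nh/(4p)}$. There are $O(e^{nh/4})$ bad cylinders. By Lemma~\ref{lem:gen} and the Shannon--McMillan--Breiman theorem for $T^{-1}$, almost surely $\mu(C_n(x))\le e^{-nh/2}$ for large $n$. So by the Borel--Cantelli lemma $C_n(x)$ is bad for finitely many $n$ only.

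We have $TC_{n+1}=C_n\cap TZ$, where $Z\in\Z$ contains $T^{-n-1}x$. If $C_n$ is not bad, this nonempty set equals $C_n$. This proves (i).

Since $\log|T'|$ is integrable, $|T'(T^{-n}x)|=e^{o(n)}$. So for large $n$ we have $T'=T'(T^{-n}x)(1+O(e^{-cn}))$ on $C_n$, with $c=h/(5p)$. By (i), $T$ then maps the two components of $C_{n+1}\setminus\{T^{-n-1}x\}$ onto those of $C_n\setminus\{T^{-n}x\}$. It multiplies their lengths by $|T'(T^{-n-1}x)|(1+O(e^{-cn}))$. Hence the lengths of the components of $C_n\setminus\{T^{-n}x\}$, multiplied by $e^{S_n(T^{-n}x)}$, are bounded away from $0$ and $\infty$ uniformly in $n$. This defines $D(x)$, and replacing $x$ by $T^nx$ gives (ii).
\end{proof}

The next lemma says that the point reached at time $n_r(x)$ is still typical.

\begin{lemma}\label{lem:stop}
For every $\delta>0$ there is $M$ such that for all $0<r<1$ and all measurable sets $A$ in the natural extension,
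$$
\mu\{x:\ T^{n_r(x)}x\in A\}\le\delta+M\mu(A).
$$
\end{lemma}

\begin{proof}
Choose $M$ so that $G=\{S_t\ge C_0\text{ for all }t\ge M\}$ has measure at least $1-\delta$. By the definition of $n_r$,
\begin{equation}\label{over}
|\log r|\le S_{n_r(x)}(x)<|\log r|+C_0 .
\end{equation}
For given $y$, consider the integers $n$ with $T^{-n}y\in G$ and $n_r(T^{-n}y)=n$. If $n'<n$ are two of them, then $S_{n-n'}(T^{-n}y)<C_0$ by \eqref{over}, so $n-n'<M$. Hence there are at most $M$ of them. Summing over the values of $n_r$ and using invariance, we get $\mu\{x\in G:T^{n_r(x)}x\in A\}\le M\mu(A)$.
\end{proof}

\subsection{The return time up to a bounded error}

\begin{theorem}\label{thm:ball}
Let $T$ be piecewise monotonic with a derivative of bounded $p$-variation for some $p>0$, and let $\mu$ be an ergodic measure of positive entropy. Then
$$
\lim_{k\to\infty}\ \limsup_{r\to0}\ \mu\{x:\ |\tau(B_r(x))-n_r(x)|\ge k\}=0 .
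$$
\end{theorem}

\begin{proof}
Fix $\delta>0$, and write $n=n_r(x)$ and $y=T^nx$. Note that $n\ge|\log r|/C_0$. Each time we say ``we may assume'', we discard a set of $x$ of measure at most $\delta$. The constants depend on $\delta$ but not on $r$, which is small. By Lemma~\ref{lem:stop}, we may assume that $y$ avoids any given set of sufficiently small measure.

Since $S_m\to\infty$ in probability, for a large constant $m$ we may assume that
$$
S_m(T^{-m}y)\ge C_0+\log D(T^{-m}y),\qquad S_m(y)>\log D(T^my).
$$
By Lemma~\ref{lem:geom}(ii) and \eqref{over}, this gives
\begin{equation}\label{sandwich}
\Z_{n+m}^x\subset B_r(x)\subset\Z_{n-m}^x .
\end{equation}

We first bound the return time from above. We may assume that $N(T^my)\le N_0$ for a constant $N_0$. By Lemma~\ref{lem:geom}(i), the set $T^{n+m-N_0}\Z_{n+m}^x$ is then a whole cylinder of length $N_0$, and almost surely it has positive measure. There are finitely many such cylinders. By ergodicity we may assume that each of them contains one of the points $T^{-1}x,\dots,T^{-k}x$, where $k$ is a constant. Thus $x\in T^{n+m-N_0+i}\Z_{n+m}^x$ for some $1\le i\le k$, and $\tau(B_r(x))\le n+m+k$.

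For the lower bound, let $\kappa$ be given by Lemma~\ref{lem:guess} for $\Z$. We may assume that $\kappa(x)\le K$. Increasing $k$, we may also assume that $S_j(x)\ge0$ and $S_j(y)\ge j\lambda/2$ for all $j\ge k$. Let $j\ge k$ and $a=\lceil2C_0/\lambda\rceil$. The number $j+n_r(T^jx)$ is the first $t>j$ with $S_t(x)\ge|\log r|+S_j(x)$. Since $0\le S_j(x)\le C_0j\le S_{aj}(y)$, we obtain
$$
n\le j+n_r(T^jx)\le n+aj .
$$
So $n-m-j$ lies in a set of $aj+1$ integers determined by $T^jx$, and hence by $x[j,\infty)$ in view of Lemma~\ref{lem:gen}. If $b_{n-m}(x)=j$, then $x[0,j)$ reappears at position $n-m-j\ge1$. By \eqref{guess}, the remaining $x$ with $b_{n-m}(x)\ge k$ therefore have measure at most
$$
\sum_{j\ge k}(aj+1)e^{K-jh/2},
$$
which is less than $\delta$ for large $k$. For the others, \eqref{sandwich} and \eqref{border} give $\tau(B_r(x))\ge n-m-k$.
\end{proof}

Limit theorems for the derivative now pass to return times, with no Markov assumption.

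\begin{corollary}
In the setting of Theorem~\ref{thm:ball}, suppose that $(S_n-n\lambda)/\sqrt n$ converges in law to $\mathcal N(0,\sigma^2)$. Then as $r\to0$,
$$
\frac{\tau(B_r(x))-|\log r|/\lambda}{\sqrt{|\log r|}}\longrightarrow\mathcal N(0,\sigma^2/\lambda^3)\qquad\text{in law.}
$$
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:ball} we can replace $\tau(B_r(x))$ by $n_r(x)$. We have $n_r\le n$ if and only if $\max_{t\le n}S_t\ge|\log r|$. The difference $\max_{t\le n}S_t-S_n$ is bounded in probability, since it is at most the value at $T^nx$ of the a.e.\ finite function $\sup_{s\ge0}(-S_s\circ T^{-s})$. It remains to take $n=\lfloor|\log r|/\lambda+u\sqrt{|\log r|}\rfloor$ with $u$ fixed.
\end{proof}

\subsection{The Lyapunov exponent without entropy}

Here we assume smoothness, but we allow infinitely many intervals of monotonicity and flat critical points.

\begin{theorem}\label{thm:lyap}
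Let $T:[0,1]\to[0,1]$ be $C^{1+\alpha}$, and let $\mu$ be a non-atomic ergodic measure with $\lambda>0$. Then for $\mu$-a.e.\ $x$
$$
\limsup_{r\to0}\frac{\tau(B_r(x))}{|\log r|}=\frac1\lambda .
$$
\end{theorem}

\begin{remark}
The lower limit can be $0$: it suffices to carry the measure of Proposition~\ref{pro:slow} to an affine horseshoe of a smooth map. For an atomic measure $\tau(B_r(x))$ is bounded. We make no claim for $\lambda=0$, nor for discontinuous maps in zero entropy.
\end{remark}

\begin{proof}
Extend $T$ to a $C^{1+\alpha}$ function on $\mathbb R$ and fix $0<\e<\lambda$. Put $\rho=c|T'|^{1/\alpha}$, with $c>0$ so small that
\begin{equation}\label{dist}
e^{-\e}\le T'(z)/T'(x)\le e^{\e}\qquad\text{whenever }|z-x|<\rho(x).
\end{equation}
The function $\log\rho$ is integrable, so almost surely $\rho(T^{\pm n}x)=e^{o(n)}$.

Let $\zeta$ be the partition into the components of $\{T'\ne0\}$. It is aperiodic by Lemma~\ref{lem:gen}. Put $r_n=e^{-n(\lambda+2\e)}$. For a.e.\ $x$ and large $n$ we have $r_ne^{S_t(x)+t\e}\le\rho(T^tx)$ for all $0\le t<n$. By \eqref{dist} and induction, $T^tB_{r_n}(x)$ lies in the ball of radius $r_ne^{S_t(x)+t\e}$ around $T^tx$, on which $T'$ does not vanish. So $B_{r_n}(x)\subset\zeta_n^x$, and Theorem~\ref{thm:zero} shows that the upper limit is at least $1/(\lambda+2\e)$.

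For the opposite inequality we use the usual construction of unstable intervals; compare \cite{l}. The function
$$
\Delta(y)=\inf_{n\ge1}\rho(T^{-n}y)\,e^{S_n(T^{-n}y)-n\e}
$$
is a.e.\ positive. Suppose that $0<\delta\le\Delta(y)$, and put $s_n=\delta e^{n\e-S_n(T^{-n}y)}$. By \eqref{dist}, the image of $B_{s_n}(T^{-n}y)$ contains $B_{s_{n-1}}(T^{-n+1}y)$. Hence $T^nB_{s_n}(T^{-n}y)\supset B_\delta(y)$.

Choose $\delta>0$ and an open interval $J$ of length $\delta$ such that $A=\{\Delta\ge\delta\}\cap\{y\in J\}$ has positive measure. For a.e.\ $x$ there is $k$ with $T^{-k}x\in J$, and the successive times $m_i$ at which $T^{m_i}x\in A$ satisfy $m_{i+1}/m_i\to1$. Put $u_i=\delta e^{m_i\e-S_{m_i}(x)}$, so that $|\log u_i|\sim m_i(\lambda-\e)$. For large $i$ the ball $B_{u_i}(x)$ lies in $(0,1)$, and its image under $T^{m_i}$ contains $J$. So $\tau(B_{u_i}(x))\le m_i+k$. For small $r$, let $i$ be the least index with $u_i\le r$. Then
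$$
\frac{\tau(B_r(x))}{|\log r|}\le\frac{m_i+k}{|\log u_{i-1}|}\longrightarrow\frac1{\lambda-\e}.
$$
Letting $\e\to0$ along a sequence proves the theorem.
\end{proof}

\section{Appendix: unbordered words and Duval's theorem}

A word is \emph{unbordered} if it has no border. A word of period $q$ has no unbordered factor longer than $q$. Duval proved a converse for long words, which we state in a slightly weakened form. The optimal constant is $7/3$ instead of $4$ \cite{hn}, but any constant serves our purpose.

\begin{theorem}[Duval \cite{d}]\label{thm:duval}
If all unbordered factors of a finite word $w$ have length at most $L$, and $w$ has length at least $4L$, then $w$ has a period $q\le L$.
\end{theorem}

We combine this with the standard extension property of Lyndon words \cite{d2}, whose short proof is included.

\begin{lemma}\label{lem:word}
Let $x[0,\infty)$ be a non-periodic sequence over any alphabet. For every $L\ge1$, an unbordered factor of length at least $L$ starts at some position in $[0,4L)$.
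\end{lemma}

\begin{proof}
Suppose that $x[0,4L)$ contains no such factor. By Theorem~\ref{thm:duval} it has a period $q\le L$. Let $z$ be its infinite extension of period $q$, and let $t\ge4L$ be the first index with $x_t\ne z_t$. Order the finitely many letters of $x[0,t+1)$ so that $z_t<x_t$. Choose $0\le i<q$ such that $z[i,\infty)$ is lexicographically least among the shifts of $z$.

Assume that $x[i,t+1)$ has a border of length $j$. Then $i+j\le t$, and
$$
z[i,i+j)=x[i,i+j)=x[t+1-j,t+1)>z[t+1-j,t+1).
$$
This contradicts the choice of $i$. So $x[i,t+1)$ is unbordered, and its length exceeds $3L$.
\end{proof}

\begin{thebibliography}{99}
\footnotesize

\bibitem{agr} Abadi,~M., Gallo,~S. and Rada-Mora,~E.~A. {\em The shortest possible return time of $\beta$-mixing processes}, IEEE Trans. Inform. Theory {\bf 64} (2018) 4895--4906.

\bibitem{al} Abadi,~M. and Lambert,~R. {\em The distribution of the overlapping function}, arXiv:1110.6148.

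\bibitem{acs} Afraimovich,~V., Chazottes,~J.-R. and Saussol,~B. {\em Pointwise dimensions for Poincar\'e recurrences associated with maps and special flows}, Discrete Contin. Dyn. Syst. {\bf 9} (2003) 263--280.

\bibitem{cd} Chazottes,~J.-R. and Durand,~F. {\em Local rates of Poincar\'e recurrence for rotations and weak mixing}, Discrete Contin. Dyn. Syst. {\bf 12} (2005) 175--183.

\bibitem{c} Conze,~J.-P. {\em Entropie d'un groupe ab\'elien de transformations}, Z. Wahrsch. Verw. Gebiete {\bf 25} (1972) 11--30.

\bibitem{d} Duval,~J.-P. {\em Relationship between the period of a finite word and the length of its unbordered segments}, Discrete Math. {\bf 40} (1982) 31--44.

\bibitem{d2} Duval,~J.-P. {\em Factorizing words over an ordered alphabet}, J. Algorithms {\bf 4} (1983) 363--381.

\bibitem{hsv} Hirata,~M., Saussol,~B. and Vaienti,~S. {\em Statistics of return times: a general framework and new applications}, Comm. Math. Phys. {\bf 206} (1999) 33--55.

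\bibitem{h79} Hofbauer,~F. {\em On intrinsic ergodicity of piecewise monotonic transformations with positive entropy}, Israel J. Math. {\bf 34} (1979) 213--237.

\bibitem{h91} Hofbauer,~F. {\em An inequality for the Ljapunov exponent of an ergodic invariant measure for a piecewise monotonic map of the interval}, Lecture Notes in Math. 1486, Springer (1991) 227--231.

\bibitem{h05} Hofbauer,~F. {\em The recurrence dimension for piecewise monotonic maps of the interval}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 4} (2005) 439--449.

\bibitem{hr} Hofbauer,~F. and Raith,~P. {\em The Hausdorff dimension of an ergodic invariant measure for a piecewise monotonic map of the interval}, Canad. Math. Bull. {\bf 35} (1992) 84--98.

\bibitem{hn} Holub,~\v S. and Nowotka,~D. {\em The Ehrenfeucht--Silberger problem}, J. Combin. Theory Ser. A {\bf 119} (2012) 668--682.

\bibitem{k} Kontoyiannis,~I. {\em Asymptotic recurrence and waiting times for stationary processes}, J. Theoret. Probab. {\bf 11} (1998) 795--811.

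\bibitem{kr} Krengel,~U. {\em Ergodic theorems}, de Gruyter (1985).

\bibitem{l} Ledrappier,~F. {\em Some properties of absolutely continuous invariant measures on an interval}, Ergodic Theory Dynam. Systems {\bf 1} (1981) 77--93.

\bibitem{ow} Ornstein,~D. and Weiss,~B. {\em Entropy and data compression schemes}, IEEE Trans. Inform. Theory {\bf 39} (1993) 78--83.

\bibitem{r} R\'enyi,~A. {\em On mixing sequences of sets}, Acta Math. Acad. Sci. Hungar. {\bf 9} (1958) 215--228.

\bibitem{stv} Saussol,~B., Troubetzkoy,~S. and Vaienti,~S. {\em Recurrence, dimensions and Lyapunov exponents}, J. Stat. Phys. {\bf 106} (2002) 623--634; arXiv:math/0109197.

\bibitem{stv2} Saussol,~B., Troubetzkoy,~S. and Vaienti,~S. {\em Recurrence and Lyapunov exponents}, Mosc. Math. J. {\bf 3} (2003) 189--203; arXiv:math/0205169.

\bibitem{v} Varandas,~P. {\em Entropy and Poincar\'e recurrence from a geometrical viewpoint}, Nonlinearity {\bf 22} (2009) 2365--2375; arXiv:0809.2938.

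\end{thebibliography}
\end{document}
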